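\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{microtype}
\calclayout

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\nr}[1]{\medskip\noindent{\bf #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant bundles over $4$-manifolds]{Equivariant bundles over $4$-manifolds for arbitrary finite groups}
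\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any locally linear, orientation-preserving action of a finite group on a closed oriented $4$-manifold, we determine which isotropy representations and rational Chern classes belong to equivariant $U(1)$-bundles and $SU(2)$-bundles, and we classify these bundles. This answers a question of Anvari and Hambleton, and extends their existence theorem for line bundles under homologically trivial actions of odd prime order. The congruence for the second Chern class comes from a quaternionic refinement of the twisted signature formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Equivariant gauge theory starts from a lift of a group action to a bundle, so one wants to know which equivariant bundles exist. Anvari and Hambleton \cite[Theorem A]{AH} found the possible isotropy representations of line bundles when a group of odd prime order acts on a simply connected $4$-manifold, trivially on homology. For $SU(2)$-bundles they obtained a necessary congruence and left sufficiency open. We treat both structure groups for all finite groups, with no hypothesis on the fundamental group, the action on homology, or the singular set.

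\medskip
Throughout, $(X,\G)$ is a closed, connected, oriented topological $4$-manifold with an effective, locally linear, orientation-preserving action of a finite group $\G$. A \emph{chart} at $x$ is an equivariant, oriented identification of a slice at $x$ with $\bR^4$, on which the stabilizer $\G_x$ acts as a subgroup of $SO(4)$. Rotation angles are measured in charts, chosen compatibly along orbits.

\begin{definition}
Let $\Sigma=\{x\in X: \G_x\neq 1\}$, $Y=X/\G$ and $B=\Sigma/\G$.
\begin{enumerate}
\item Write $\Sigma=\Sigma_0\sqcup\Sigma_1\sqcup\Sigma_2$, according to the dimension of $(\bR^4)^{\G_x}$. The set $\Sigma_0$ is finite. The stabilizers are non-cyclic subgroups of $SO(3)$ along $\Sigma_1$, and cyclic along $\Sigma_2$. Since $\bR^3/H\cong \bR^3$ for finite $H\subset SO(3)$, the space $Y^\circ=(X-\Sigma_0)/\G$ is an oriented manifold.

\item A \emph{fixed surface} is a $2$-dimensional component $F$ of $X^g$, for some $g\ne1$. Let $\alpha_F\in\bZ$ be its normal Euler number (taken with twisted coefficients if $F$ is non-orientable), and $\G_F$ its setwise stabilizer. The pointwise stabilizer $C_F$ is cyclic, of order $d_F$. A local orientation of $F$ selects the generator $g_F\in C_F$ which rotates the normal plane by $2\pi/d_F$. The opposite orientation selects $g_F^{-1}$, so $F$ is orientable if $d_F\geq 3$.

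\item \emph{Isotropy data} in a compact Lie group $G$ is a family $\rho$ of conjugacy classes of homomorphisms $\rho_x\colon\G_x\to G$, invariant under $\G$, such that $\rho_y$ is conjugate to $\rho_x|_{\G_y}$ for $y$ near $x$. An equivariant principal $G$-bundle \emph{realizes} the data given by the actions on its fibres. For $G=U(1)$ we write $\rho_x=e^{2\pi i\lambda_x}$, with $\lambda_x\colon \G_x\to\bQ/\bZ$.
\end{enumerate}
\end{definition}

The conditions for line bundles use the following local terms.

\begin{definition}\label{def:kappa}
Let $\cL$ be a complex line bundle over $Y^\circ$, and let $c_1(\cL)\in H^2(X-\Sigma_0)=H^2(X)$ denote the Chern class of its pull-back. Choose a finite set $P\subset B$ containing $\Sigma_0/\G$, and a nowhere zero section $s$ of $\cL$ over $B-P$. This is possible because $B$ is a finite $2$-complex. For $p=[x]\in P$, let $M_p=S^3/\G_x$ be the boundary of a small cone about $p$. The relative class $c_1(\cL,s)\in H^2(M_p,M_p\cap B)$ is Poincar\'e dual to a class in $H_1(M_p-B)$, the zero set of a generic extension of $s$. Its monodromy in the branched covering $S^3\to M_p$ is an element $\kappa_p\in\G_x^{ab}$. We put
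$$\la\lambda,\cL\ra=\sum_{p=[x]\in P}\lambda_x(\kappa_p)\in\bQ/\bZ .$$
\end{definition}

We will see that this sum is independent of the choices and additive in $\cL$. Thus each condition below amounts to finitely many congruences.

\begin{thma}
Let $\lambda$ be isotropy data in $U(1)$ for $(X,\G)$.
\begin{enumerate}
\item Let $c\in H^2(X;\bQ)^\G$. There is an equivariant line bundle with isotropy $\lambda$ and rational Chern class $c$ if and only if
$$\frac{1}{|\G|}\,\la c\cup c_1(\cL),[X]\ra\equiv\la\lambda,\cL\ra\pmod{\bZ}$$
for every line bundle $\cL$ over $Y^\circ$. The torsion subgroup of $H^2(Y;\bZ)$ then acts simply transitively on the isomorphism classes of such bundles.
\item The data $\lambda$ is realized by some equivariant line bundle if and only if $\la\lambda,\cL\ra=0$ for every $\cL$ of finite order. If $H_1(X;\bZ)=0$, these $\cL$ are the flat bundles defined by the characters of $\G$ which are trivial on every $C_F$.
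\end{enumerate}
\end{thma}

\begin{remark}
Example \ref{ex:semifree} recovers \cite[Theorem A]{AH}. If $H_1(X;\bZ)=0$ and the groups $C_F$ generate $\G^{ab}$ (for instance, if $\G$ is perfect), then every $\lambda$ is realized.
\end{remark}

\begin{definition}\label{def:su2}
Let $\rho$ be isotropy data in $SU(2)$, and let $B_\rho\subset B$ be the closed set of orbits at which $\rho_x$ is non-trivial.
\begin{enumerate}
\item For $x\in\Sigma_0$, put
$$\Delta_x=\frac14\sum_g\big(2-\tr\rho_x(g)\big)\cot\frac{\theta_1(g)}{2}\cot\frac{\theta_2(g)}{2}.$$
The sum is over the $g\in\G_x$ having $x$ as an isolated fixed point, and $\theta_1(g),\theta_2(g)$ are the oriented rotation angles.

\item Along a fixed surface $F$, write the eigenvalues of $\rho(g_F)$ as $e^{\pm2\pi i\ell_F/d_F}$, with $0\le \ell_F\le d_F/2$. Call $F$ \emph{split} if $0<\ell_F<d_F/2$. Suppose that $E$ is a rank two bundle realizing $\rho$. If $F$ is split, orient it, and let $m_F$ be the degree of the $e^{2\pi i\ell_F/d_F}$-eigenbundle $L_F\subset E|_F$ of $g_F$. Otherwise put $m_F=0$.

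\item If $F$ is split and $x\in F$, then $\G_x\cap\G_F$ acts by rotations on the tangent and normal planes of $F$ (Lemma \ref{lem:abelian}). Let $n_x=[\G_x\cap\G_F:C_F]$, and choose $h\in\G_x\cap\G_F$ rotating the tangent plane by $2\pi/n_x$. If $h$ acts by $e^{2\pi iu}$ on the $e^{2\pi i\ell_F/d_F}$-eigenline of $\rho_x(g_F)$, and by $e^{2\pi iv}$ on the normal plane, put $w_{F,x}=u-\ell_Fv\in\bQ/\bZ$.
\end{enumerate}
\end{definition}

The number $w_{F,x}$ does not depend on $h$, and vanishes unless $x\in\Sigma_0$. Reversing the orientation of $F$ inverts $g_F$, $h$, $L_F$ and the normal bundle, so it leaves $m_F$ and $w_{F,x}$ unchanged. Our main result is the following.

\begin{thmb}
An equivariant $SU(2)$-bundle $E$ over $(X,\G)$ is determined up to isomorphism by its isotropy data $\rho$, its degrees $m_F$, and $k=c_2(E)[X]$.

Conversely, let $\rho$ be any isotropy data in $SU(2)$, and let $k\in\bZ$. Let $m_F$ be integers, constant on orbits of fixed surfaces and zero unless $F$ is split. These are the invariants of an equivariant $SU(2)$-bundle if and only if
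\begin{equation}\label{eq:B1}
\frac{m_F-\ell_F\alpha_F}{[\G_F:C_F]}\equiv\frac{\chi(F/\G_F)}{2}+\sum_{[x]\in F/\G_F}w_{F,x}\pmod{\bZ}
\end{equation}
for every split surface $F$, and
\begin{equation}\label{eq:B2}
k\equiv\sum_{x\in\Sigma_0}\Delta_x+\sum_F\Big((d_F-2\ell_F)m_F-\ell_F(d_F-\ell_F)\alpha_F\Big)-\frac{|\G|}{2}\chi(B_\rho)
\end{equation}
modulo $|\G|\bZ$. The right-hand side of \eqref{eq:B2} is an integer whenever \eqref{eq:B1} holds, and every $\rho$ is realized.
\end{thmb}

Here $\chi$ is the ordinary Euler characteristic. To compare with \cite{AH}, let $\bZ/n=\la t\ra$ act semi-freely. Suppose that it has isolated fixed points $x_i$ with rotation numbers $(a_i,b_i)$, and oriented fixed surfaces $F_j$ with normal rotation numbers $c_j$ and self-intersections $\alpha_j$. Orientability is automatic for $n\geq3$.

\begin{corollary}\label{cor:cyclic}
For such an action, there is an equivariant $SU(2)$-bundle $E$ with $c_2(E)[X]=k$, weights $\pm\lambda_i$ at $x_i$, and $E|_{F_j}\cong L_j\oplus L_j^{-1}$ with $L_j$ of weight $\lambda_j$ and degree $m_j$, if and only if
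$$\sum_i\frac{\lambda_i^2}{a_ib_i}+\sum_j\frac{2c_j\lambda_jm_j-\lambda_j^2\alpha_j}{c_j^2}\equiv-k\pmod n.$$
In particular, a non-free action of odd prime order lifts to every $SU(2)$-bundle over $X$.
\end{corollary}

Finally, we determine the structure groups for which the realization of isotropy data reduces to Theorem A.

\begin{thmc}
For a compact connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item The group $\pi_1(G)$ is torsion-free.
\item For every $(X,\G)$, isotropy data $\rho$ in $G$ is realized if and only if $\psi\circ\rho$ is realized for every character $\psi\colon G\to U(1)$.
\end{enumerate}
\end{thmc}

Thus there is no obstruction if $G$ is simply connected, and for $U(n)$ one applies Theorem A to $\det\rho$. We do not give numerical conditions on the characteristic classes for these larger groups, nor a criterion for groups such as $SO(3)$.

Section \ref{sec:questions} discusses earlier work. In Section \ref{sec:model} we replace the action by a smooth one with the same fixed point data, and in Section \ref{sec:index} we derive \eqref{eq:B2}. After some preparation in Section \ref{sec:singular}, the three theorems are proved in Sections \ref{sec:A}--\ref{sec:C}.

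\section{Motivating questions and earlier work}\label{sec:questions}

\nr{1} Which weights occur for equivariant line bundles?

\medskip
The result of \cite{AH} extends one of Hambleton, Lee and Madsen \cite[Proposition 1.4]{HLM} for $\bC P^2$. Baraglia \cite{Ba} proved that the same congruence is necessary for all smooth actions of odd prime order. He also determined the weights for smooth actions of prime order on definite manifolds with $H_1=0$, under an extra hypothesis for involutions.

For Seifert circle bundles over cyclic orbifolds, Koll\'ar \cite{Ko}, following Haefliger and Salem \cite{HS}, describes a gluing obstruction in the torsion of $H^3$ of the base. He also uses the duality between $H^3$ and the first homology of the manifold locus. So the existence of an abstract obstruction is known. The point of Theorem A is to evaluate it for arbitrary stabilizers, together with the constraint on the Chern class.

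\nr{2} For a given finite group action, which Chern classes occur for equivariant $U(1)$-bundles and $SU(2)$-bundles?

\medskip
This is Question 5 of \cite[\S2]{AH}, posed there for smooth actions on simply connected manifolds. Theorems A and B answer it. The necessity of the congruence in Corollary \ref{cor:cyclic}, for homologically trivial actions of odd prime order on such manifolds, is \cite[Theorem 7.1]{AH}. Classifications are known for certain linear actions on $S^4$ (Austin \cite{Au}, Helle \cite[Theorem 4.2]{Hel}), and for a special class of cyclic actions (Qiao \cite[\S5]{Qi}). Hambleton and Hausmann \cite{HH} study isotropy representations over split $\G$-spaces.

\nr{3} Does index theory determine $c_2$ modulo $|\G|$ when $|\G|$ is even?

\medskip
Averaging the twisted signature formula, in the manner of Fintushel and Stern \cite{FS}, determines only $4c_2$ modulo $|\G|$. We recover one factor of $2$ by using half of the signature operator. The other comes from the quaternionic structure of $E$, as in the index-theoretic proof of Rochlin's theorem. No spin or spin$^c$ structure is needed. Since the prime $2$ matters here, we give a direct reduction from locally linear to smooth actions.

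\section{A smooth model for the action}\label{sec:model}

An equivariant map is \emph{isovariant} if it preserves stabilizers. For a smooth action, the map $f$ below can be taken to be the identity.

\begin{proposition}\label{prop:model}
Suppose that $\Sigma\ne\emptyset$. There is a closed, oriented, smooth $\G$-manifold $X'$ and an isovariant map $f\colon X'\to X$ of degree one, which restricts to a homeomorphism of singular sets. It preserves the oriented tangent representations at $\Sigma_0$, the generators $g_F$, and the numbers $\alpha_F$.
\end{proposition}

We first compare two charts along $\Sigma_1$. Let $D$ be a round ball in a chart, let $x\in\bd D\cap\Sigma_1$, and put $H=\G_x$. Let $U\cong\bR\times\bR^3$ be a chart with $x$ on its axis. Take a small round cap $V\subset\bd D\cap U$ about $x$, and identify it with a ball in a $3$-dimensional representation of $H$. The direction of the $\bR^3$-coordinate is an isovariant map $\theta\colon V-0\to S^2$.

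\begin{lemma}\label{lem:angle}
The map $\theta$ is isovariantly homotopic to $v\mapsto Av/|v|$, for an equivariant linear isometry $A$.
\end{lemma}

\begin{proof}
It suffices to deform $\theta|_{\bd V}$. Both $\bd V/H$ and $S^2/H$ are spheres with three cone points. By isovariance, $\theta$ induces a proper map $\bar\theta$ between the complements of the cone points.

A thin product neighbourhood $U'\cong(-\epsilon,\epsilon)\times V$ in $U$ contains a round neighbourhood of $x$ for the chart $U$. Hence $(U'-\Sigma)/H\to(U-\Sigma)/H$ is onto on fundamental groups, and so is $\bar\theta$. Both groups are free of rank two, so $\bar\theta_*$ is an isomorphism. By Nielsen's theorem \cite[Theorem 13.1]{Hem}, a proper map of thrice-punctured spheres with this property is properly homotopic to a homeomorphism.

The isotopy class of this homeomorphism is determined by its degree and its effect on the cone points, whose orders it preserves. Each orbifold is the double of the spherical triangle determined by these orders, so the class contains an isometry. Lift the homotopy to the free part of $\bd V$. By properness it extends over the singular points, and it ends at an equivariant isometry.
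\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:model}]
All choices are made on orbit representatives and extended by equivariance. Choose a finite invariant set $P\subset\Sigma$, containing $\Sigma_0$ and meeting every fixed surface, so that each component of $\Sigma_1-P$ is an interval in the axis of a chart $\bR\times\bR^3$. (Near $\Sigma_0$, use conical neighbourhoods of the singular rays.) Take disjoint round balls $D_p$ about the points of $P$, with their linear smooth structures, and let $f$ be the inclusion on these balls.

\smallskip
\emph{Step 1: the arcs.} The part of $\Sigma_1$ outside the open balls is a finite union of arcs. Let $a\subset U\cong\bR\times\bR^3$ be one of them. An element preserving $a$ fixes a point of $a$, so the setwise and pointwise stabilizers of $a$ are the same group $H$. Choose small caps $V_0,V_1$ at the ends of $a$. Attach a handle $I\times D^3$ along them, using the inverses of the isometries in Lemma \ref{lem:angle}. The two homotopies in that lemma combine to an isovariant map $\theta\colon I\times(D^3-0)\to S^2$, which extends the angular coordinate of $f$ on the ends.

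The set $U\cap\Sigma$ is a union of half-planes bounded by the axis. In each half-plane choose a thin rectangle along $a$ which meets the balls exactly in its two ends, these being singular radii of $V_0$ and $V_1$. Rectangles for different arcs are chosen disjoint. Map the singular set of the handle homeomorphically onto the union of the rectangles, compatibly with $f$ on the ends.

The axial coordinate $y$ and the radial coordinate $r$ of $f$ are now prescribed on a closed invariant subset of the handle. By the Tietze theorem and averaging, they extend to invariant functions with $r\geq0$. After adding the distance from that subset to $r$, we have $r^{-1}(0)=I\times0$. Then $f=(y,r\theta)$ is a continuous isovariant extension.

We obtain a compact smooth $\G$-manifold $N_1$, whose singular set is embedded by $f$ as a neighbourhood of $P\cup\Sigma_1$ in $\Sigma$. The closure of the rest of $\Sigma$ is a compact surface $\Phi\subset\Sigma_2$, and $\bd\Phi$ is the singular link in $\bd N_1$.

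\smallskip
\emph{Step 2: the surfaces.} We extend the normal disc bundle of $\bd\Phi$ in $\bd N_1$ to an equivariant orthogonal disc bundle $\nu$ over $\Phi$. At the same time we extend $f$ isovariantly over $\nu$, as the identity on $\Phi$, so that small circles in the fibres have local linking number $\pm1$ with $\Sigma_2$. The linking condition holds over $\bd\Phi$, since it is locally constant and holds on the spheres $\bd D_p$.

Lift a triangulation of $\Phi/\G$ so fine that each simplex lies in a chart $\bR^2\times\bC$. Over a new vertex, take a normal disc in a chart. Suppose that $\nu$ and $f$ are defined over the boundary of a simplex $\sigma$, and shrink the discs until they map into a chart containing $\sigma$. On each punctured fibre we can write uniquely
$$f(v)=\big(y(v),\ r(v)e^{iu(v)}Av/|v|\big),$$
where $r>0$, $A$ is a real linear isometry onto $\bC$, and $u$ is a real function with mean zero on the boundary circle. By uniqueness, $A$ is equivariant and $u$ is invariant. The maps $A$ trivialize $\nu$ over $\bd\sigma$, and we extend $\nu$ as a product over $\sigma$. Now extend the invariant functions $y$, $r$ and $u$ as in Step 1, with $y$ the identity and $r=0$ on the zero section.

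Give $\Phi$ and $\nu$ equivariant smooth structures extending those over $\bd\Phi$. Then $N=N_1\cup\nu$, with corners rounded, is a smooth $\G$-manifold which deformation retracts to its singular set $\Sigma$. The action on $\bd N$ is free, and $f^{-1}(x)=\{x\}$ for $x\in\Sigma$.

\smallskip
\emph{Step 3: closing up.} The maps $H_4(N,N-x)\to H_4(X,X-x)$ form a morphism of local systems over $\Sigma$. It is an isomorphism at $P$, and hence everywhere. This orients $N$ so that $f_*[N,\bd N]$ is the image of $[X]$ in $H_4(X,X-\Sigma)$. Consequently $f_*[\bd N]=0$ in $H_3(X-\Sigma)$.

The group $H_3(Y-B)\cong H^1_c(Y-B)$ is torsion-free, so $\bd N/\G$ represents zero in $H_3(Y-B)\cong\Omega_3^{SO}(Y-B)$. Glue the induced $\G$-covering of a smooth null-bordism to $N$. This gives $f\colon X'\to X$, and its degree, computed at a point of $P$, is one.

Since $f$ is the identity near $P$, it preserves the representations at $\Sigma_0$ and the generators $g_F$. Since $f^{-1}(F)=F$, the twisted Thom class of $F$ in $X$ pulls back to a multiple of the one in $X'$. The multiple is $1$, as one sees at a point of $P\cap F$. Restricting to $F$ shows that the Euler numbers agree.
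\end{proof}

A smooth finite group action has an equivariant triangulation \cite{Il}. We may therefore fix a finite equivariant triangulation of $\Sigma$ in which each simplex is fixed pointwise by its stabilizer.

\section{A congruence relation from the twisted signature formula}\label{sec:index}

\begin{proposition}\label{prop:index}
Every equivariant $SU(2)$-bundle $E$ over $(X,\G)$ satisfies \eqref{eq:B2}.
\end{proposition}

\begin{proof}
If the action is free, then $E$ descends to $Y$ and $|\G|$ divides $k$. Otherwise, pulling back to $X'$ changes no term of \eqref{eq:B2}. So we may assume that the action and the bundle are smooth. Choose an invariant metric and an invariant $SU(2)$-connection $A$.

The bundle of forms has two commuting gradings, the signature grading $\Lambda^\pm$ and the parity grading. Both are real in dimension four, and $d_A+d_A^*$ reverses both. Consider its components
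$$D\colon\Omega^{+,ev}(E)\to\Omega^{-,odd}(E),\qquad D'\colon\Omega^{+,odd}(E)\to\Omega^{-,ev}(E).$$
The twisted signature operator is $S=D\oplus D'$, and the twisted Euler operator is $R=D\oplus(D')^*$.

Write $\Ind^\G$ for the complex index on invariant sections. The quaternionic structure of $E$ commutes with $D$ and with $\G$. Hence the invariant parts of the kernel and cokernel of $D$ have even complex dimension, and
\begin{equation}\label{eq:mod4}
\Ind^\G S+\Ind^\G R=2\Ind^\G D\equiv0\pmod4.
\end{equation}
This also holds for the product bundle $\bC^2$ with trivial action on the fibre. From now on we twist by the virtual bundle $E-\bC^2$, for which \eqref{eq:mod4} remains true.

Each invariant index is the average of the Lefschetz numbers, which are given by the Atiyah--Singer fixed point formula \cite[\S\S3, 6]{AS} (see also \cite[\S7]{AH}). For $S$, the identity contributes $-4k$. An isolated fixed point $x$ of $g\neq 1$ contributes
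$$\big(2-\tr\rho_x(g)\big)\cot(\theta_1/2)\cot(\theta_2/2).$$
A surface $F$ fixed by $g=g_F^j$, with $\theta=2\pi j/d_F$, contributes
$$-4\alpha_F\frac{\sin^2(\ell_F\theta/2)}{\sin^2(\theta/2)}+4m_F\cot(\theta/2)\sin(\ell_F\theta).$$
This includes non-orientable $F$, for which $\theta=\pi$. We sum over $g$, using the standard identities
$$\sum_{j=1}^{d-1}\frac{\sin^2(\pi j\ell/d)}{\sin^2(\pi j/d)}=\ell(d-\ell),\qquad\sum_{j=1}^{d-1}\cot\frac{\pi j}{d}\,\sin\frac{2\pi j\ell}{d}=d-2\ell$$
for $0<\ell<d$. The result is
$$\frac{|\G|}{4}\Ind^\G S=-k+\sum_{x\in\Sigma_0}\Delta_x+\sum_F\Big((d_F-2\ell_F)m_F-\ell_F(d_F-\ell_F)\alpha_F\Big).$$

For $R$, each component $C$ of $X^g$ contributes $\chi(C)(\tr\rho(g)-2)$. Counting simplices $\sigma$ of $\Sigma$ gives
$$\Ind^\G R=\frac1{|\G|}\sum_{\sigma}(-1)^{\dim\sigma}\sum_{g\in\G_\sigma}\big(\tr\rho_\sigma(g)-2\big)=-2\chi(B_\rho).$$
Indeed, a non-trivial subgroup of $SU(2)$ fixes no non-zero vector, so the inner sum is $-2|\G_\sigma|$ if $\rho_\sigma$ is non-trivial, and zero otherwise. Substitution into \eqref{eq:mod4} gives \eqref{eq:B2}.
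\end{proof}

\section{Equivariant bundles over the singular set}\label{sec:singular}

The manifold $X$ is a compact $\G$-ANR, so it has the equivariant homotopy type of a $\G$-CW complex \cite{Kw}. By attaching free orbits of cells to $\Sigma$, we obtain a $\G$-CW complex $K$ and an equivariant map $K\to X$, equal to the identity on $\Sigma$, which is a weak equivalence. It is a weak equivalence on every fixed set, and hence an equivariant homotopy equivalence. We may therefore construct and compare bundles over $K$.

Over an orbit of free cells, an extension problem is an ordinary problem for one cell. So for connected $G$, the obstructions to extending an equivariant $G$-bundle from $\Sigma$ lie in $H^{i+1}(Y,B;\pi_iBG)$. The obstructions to extending an isomorphism lie in $H^i(Y,B;\pi_iBG)$. Since $Y-B$ is a connected oriented $4$-manifold,
\begin{equation}\label{eq:top}
H^4(Y,B;\bZ)\cong\bZ,\qquad H^i(Y,B;-)=0\quad\text{for }i>4.
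\end{equation}

We use Borel's theorem \cite{Bo} that the centralizer of each element of a compact, simply connected Lie group is connected. The same follows for compact connected $G$ with $\pi_1(G)$ torsion-free, since such a group is generated by a central torus and the simply connected subgroup $[G,G]$.

\begin{lemma}\label{lem:skeleton}
If $G$ is compact and connected and $\pi_1(G)$ is torsion-free, then any isotropy data $\rho$ in $G$ is realized over the $2$-skeleton $K^{(2)}\supset\Sigma$.
\end{lemma}

\begin{proof}
The representations define a bundle over the vertices, and their compatibility allows us to extend it over the $1$-cells. The stabilizer $C$ of a $2$-cell is cyclic, possibly trivial. Over the boundary circle of the cell, a $C$-equivariant bundle with isotropy $\rho$ is equivalent to a principal bundle for the centralizer of $\rho(C)$. This group is connected, so the bundle extends over the cell.
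\end{proof}

The next lemma is the usual degree formula for orbifold line bundles (compare \cite{FuS}), with orientation-reversing elements allowed.

\begin{lemma}\label{lem:degree}
Let a finite group $Q$ act on a closed oriented surface $S$, freely outside a finite set, with stabilizers acting by rotations. Suppose that the action lifts to a complex line bundle $M$, linearly for orientation-preserving elements and antilinearly for the others. If the rotation through $2\pi/|Q_x|$ acts on $M_x$ by $e^{2\pi iw_x}$, then
$$\deg M/|Q|\equiv\sum_{[x]\in S/Q}w_x\pmod\bZ.$$
\end{lemma}

\begin{proof}
Near a non-free point $x$, take the invariant section $z\mapsto z^j$, where $j\geq0$ and $j/|Q_x|\equiv w_x$. Extend to an invariant section with finitely many zeros. The index of a zero is constant along its orbit. Thus the orbit of $x$ contributes $j|Q|/|Q_x|$ to the degree, and each free orbit contributes a multiple of $|Q|$.
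\end{proof}

\section{The proof of Theorem A}\label{sec:A}

By Lemma \ref{lem:skeleton}, there is a line bundle $L_2$ over $K^{(2)}$ with isotropy $\lambda$. Its rational Chern class is invariant, so it descends to $K^{(2)}/\G$. It therefore defines a homomorphism $\varphi\colon Z_2\to\bQ$ on the group $Z_2$ of cellular $2$-cycles of $K/\G$.

Equivariant line bundles with trivial isotropy are the same as line bundles over the orbit space. Hence the other choices of $L_2$ change $\varphi$ by exactly the elements of $\operatorname{Hom}(Z_2,\bZ)$. Every $3$-cell of $K$ is free, and the value of $\varphi$ on the boundary of its image is the degree of $L_2$ on its attaching sphere. This is an integer, so $\varphi$ induces a homomorphism
$$\omega\colon H_2(Y;\bZ)\to\bQ/\bZ$$
depending only on $\lambda$. Moreover, $L_2$ extends over $K$ if and only if $\varphi$ vanishes on boundaries.

Let $z(\cL)$ be the image of $\cL$ under the duality isomorphism
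$$H^2(Y^\circ;\bZ)\cong H_2(Y,\Sigma_0/\G;\bZ)=H_2(Y;\bZ).$$

\begin{lemma}\label{lem:omega}
For all choices in Definition \ref{def:kappa}, we have $\omega(z(\cL))=\la\lambda,\cL\ra$.
\end{lemma}

\begin{proof}
Remove the open cones about $P$ from $Y$ to obtain a compact manifold $Y_1$. The class $c_1(\cL,s)\in H^2(Y_1,Y_1\cap B)$ is dual to an element of $H_2(Y_1-B,\bd Y_1-B)$. Represent this element by a map of a compact oriented surface $Z$. Capping off each boundary circle by a cone gives a closed surface $\bar S\to Y$ representing $z(\cL)$. Duality is compatible with restriction to the boundary, so the boundaries of the caps at $p$ together represent the class in $H_1(M_p-B)$ that defines $\kappa_p$.

The induced $\G$-covering of $Z$ extends to a branched covering $S\to\bar S$, with an equivariant map $u\colon S\to X$. Consider a lifted cap whose centre maps to $x$. Its stabilizer is generated by the monodromy $h\in\G_x$ of the boundary circle, which rotates it through $2\pi/\operatorname{ord}(h)$. The elements $h$ for the caps of $\bar S$ at $p=[x]$ have product $\kappa_p$ in $\G_x^{ab}$.

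By equivariant cellular approximation, we may replace $u$ by a map to $K^{(2)}$. Each centre moves within the fixed set of its element $h$, so the values $\lambda(h)$ do not change. Lemma \ref{lem:degree} now gives
$$\omega(z(\cL))\equiv\frac{\deg u^*L_2}{|\G|}\equiv\sum_{\text{caps}}\lambda(h)=\la\lambda,\cL\ra.\qedhere$$
\end{proof}

\begin{proof}[The proof of Theorem A]
Let $\bar c\in H^2(Y;\bQ)$ correspond to $c$. By the discussion above, $(\lambda,c)$ is realized exactly when $L_2$ can be chosen with $\varphi=\bar c$ on $Z_2$. This means that $\bar c\equiv\omega\pmod\bZ$ on $H_2(Y;\bZ)$. The quotient map has degree $|\G|$, so
$$\la\bar c,z(\cL)\ra=\frac1{|\G|}\la c\cup c_1(\cL),[X]\ra.$$
Lemma \ref{lem:omega} now gives the criterion in (1). Two realizations differ by a unique line bundle over $Y$ with zero rational Chern class, which proves the rest of (1).

Since $H_2(Y;\bZ)$ is finitely generated, $\omega$ lifts to a homomorphism into $\bQ$ if and only if it vanishes on the torsion subgroup. This is the criterion in (2).

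A line bundle of finite order is flat. If $H_1(X;\bZ)=0$, its pull-back to $X-\Sigma_0$ is trivial as a flat bundle, and $\G$ acts through a character. A character arises in this way exactly when it is trivial on the stabilizers of points outside $\Sigma_0$. These stabilizers generate the same subgroup as the $C_F$.
\end{proof}

\begin{example}[Semi-free cyclic actions]\label{ex:semifree}
Use the notation of Corollary \ref{cor:cyclic}. Let $L$ be an equivariant line bundle with weights $\lambda_i,\lambda_j\in\bZ/n$ and degree $m_j$ on $F_j$. Equivariant line bundles are classified by Borel cohomology $H^2_\G(X;\bZ)$ \cite{LMS}. So the equivariant Thom class of $F_j$ defines a bundle $\cO(F_j)$, of weight $c_j$ and degree $\alpha_j$ on $F_j$.

Choose $r_j$ with $r_jc_j\equiv1\pmod n$, and let $\bC(1)$ be the product bundle of weight one. Then $\bC(1)\otimes\bigotimes_j\cO(F_j)^{-r_j}$ descends to a line bundle $\cL$ over $Y^\circ$. Near $x_i$ it has the section $z_1^r$, where $ra_i\equiv1$. The zero set is $r$ times a circle with monodromy $t^{1/b_i}$, so $\kappa=t^{1/(a_ib_i)}$. On $F_j$ one puncture suffices, and $\kappa=g_{F_j}^{-r_j\alpha_j}=t^{-\alpha_j/c_j^2}$. Since $\la c_1(L)\cup c_1(\cL),[X]\ra=-\sum r_jm_j$, Theorem A(1) gives
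\begin{equation}\label{eq:AH}
\sum_i\frac{\lambda_i}{a_ib_i}+\sum_j\frac{c_jm_j-\lambda_j\alpha_j}{c_j^2}\equiv0\pmod n.
\end{equation}

Now suppose that $H_1(X;\bZ)=0$. If there is a fixed surface, then all weights are realized by Theorem A(2), and \eqref{eq:AH} can always be solved for the $m_j$. Otherwise $\cL$ generates the bundles of finite order, and \eqref{eq:AH} is the only condition. This contains \cite[Theorem A]{AH}.
\end{example}

\begin{example}[An obstruction without isolated points]\label{ex:four}
Form $X=\bC P^2\#\overline{\bC P}^2$ from $S^3\times I$ by collapsing, at both ends, the orbits of left multiplication by $e^{i\theta}$. Left multiplication $t$ by the quaternion $j$ generates an action of $\bZ/4$. The singular set consists of the two end spheres, which are fixed by $t^2$ and on which $t$ is antipodal.

The character $t\mapsto-1$ gives a bundle $\cL$ which is non-trivial on both projective planes in $B$. Each therefore contributes $\kappa=t^2$. Thus isotropy data is realized if and only if $t^2$ has the same weight on the two spheres.
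\end{example}

\section{The proof of Theorem B}\label{sec:B}

We first classify bundles over $\Sigma$. The classification is manageable because the only involution in $SU(2)$ is central.

\begin{lemma}\label{lem:abelian}
Let $\rho$ be isotropy data in $SU(2)$.
\begin{enumerate}
\item If $F$ is split and $x\in F$, then $\G_x\cap\G_F$ preserves the orientation of $F$.
\item For each $1$-simplex $\tau\subset\Sigma$, the group $\rho(\G_\tau)$ is abelian. Its centralizer is therefore $U(1)$ or $SU(2)$.
\item Suppose that $\tau$ lies in a split surface $F$. The $2$-simplices of split surfaces which contain $\tau$ form exactly two $\G_\tau$-orbits, represented by the two simplices of $F$ adjacent to $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $h\in\G_x\cap\G_F$ reversing the orientation of $F$ reflects both the tangent plane and the normal plane. So $h^2=1$ and $hg_Fh^{-1}=g_F^{-1}$. Then $\rho(h)=\pm1$ and $\rho(g_F)^2=1$, so $F$ is not split. This proves (1).

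Parts (2) and (3) are clear if $\G_\tau$ is cyclic. Otherwise $\G_\tau$ is a spherical triangle group, generated by an involution and one other element, which gives (2). The $2$-simplices containing $\tau$ then form three orbits, one for each cone point of $S^2/\G_\tau$. One orbit has stabilizers of order two, and so is not split. The two simplices of $F$ lie in different orbits by (1), and (3) follows.
\end{proof}

\begin{lemma}\label{lem:B1}
Every equivariant $SU(2)$-bundle $E$ over $\Sigma$ satisfies \eqref{eq:B1}.
\end{lemma}

\begin{proof}
Orient the split surface $F$, and let $\nu_F$ be its normal bundle in $X'$. Put $Q=\G_F/C_F$ and $M=L_F\otimes\nu_F^{-\ell_F}$. The group $C_F$ acts trivially on $M$, and the local weights of $M$ are the $w_{F,x}$. By Lemma \ref{lem:abelian}(1), the stabilizers in $Q$ act by rotations, so $F/Q$ is a closed surface. If $Q$ preserves the orientation, then $\chi(F/Q)$ is even and Lemma \ref{lem:degree} gives the result.

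Otherwise, an orientation-reversing element $g$ interchanges the two eigenbundles of $g_F$. So does the quaternionic structure $j$ of $E$, and we let $g$ act antilinearly on $L_F$ by $jg$. Since $j^2=-1$, this defines an action of $Q$ on $M$ only up to sign. A factor $-1$ appears exactly when two orientation-reversing elements are composed.

To remove the sign, classify the orientation covering by a map $F/Q\to\bR P^2$. Its degree modulo $2$ is $w_1^2[F/Q]\equiv\chi(F/Q)$. Lift it to $F\to S^2=\bC P^1$, and let $J$ be the pull-back of the Hopf bundle. Multiplication by $j$ is an antilinear lift of the antipodal map to the Hopf bundle, with square $-1$. Hence $Q$ acts on $J$ with the same sign defect as on $M$, and with zero local weights. Also $\deg J/|Q|\equiv\chi(F/Q)/2\pmod\bZ$. Now apply Lemma \ref{lem:degree} to $M\otimes J$.
\end{proof}

\begin{proposition}\label{prop:sigma}
For any $\rho$, the degrees give a bijection from the isomorphism classes of equivariant $SU(2)$-bundles over $\Sigma$ with isotropy $\rho$ to the $\G$-invariant families of integers $m_F$, indexed by the split surfaces, which satisfy \eqref{eq:B1}. These sets are non-empty.
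\end{proposition}

\begin{proof}
Lemma \ref{lem:skeleton} gives one bundle, and its degrees satisfy \eqref{eq:B1}. The group $\G_F/C_F$ acts freely on the $2$-simplices of $F$. If $F$ is split, we may reglue over the orbit of one such simplex by a loop in the centralizer $U(1)$. This changes $m_F$ by any prescribed multiple of $[\G_F:C_F]$, and does not affect other orbits of surfaces. So the map is onto.

Suppose that $E$ and $E'$ have the same isotropy and degrees. Choose an equivariant isomorphism over the vertices. It extends over the $1$-skeleton, since the centralizers in Lemma \ref{lem:abelian}(2) are connected. There is no obstruction over a $2$-simplex of a non-split surface, where the centralizer is $SU(2)$.

Over a $2$-simplex $\sigma$ of a split surface $F$, the obstruction is the winding number $o(\sigma)$ of the isomorphism $L_F\to L_F'$ on $\bd\sigma$. Like $m_F$, it is independent of the orientation, and so it is constant on orbits. The sum of the $o(\sigma)$ over $F$ is $m'_F-m_F=0$. Hence the sum over the $\G_F$-orbits of $2$-simplices in $F$ is also zero.

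Let $\tau\subset F$ be a $1$-simplex, with adjacent simplices $\sigma_\pm\subset F$. Alter the isomorphism over the orbit of $\tau$ by a loop of degree $\pm1$ in the centralizer $U(1)$. By Lemma \ref{lem:abelian}(3), this transfers one unit of $o$ between the orbits of $\sigma_-$ and $\sigma_+$, and has no other effect on $o$. Since $F$ is connected, such moves reduce $o$ to zero. The isomorphism then extends over $\Sigma$.
\end{proof}

\begin{proof}[The proof of Theorem B]
The space $BSU(2)$ is $3$-connected. By \eqref{eq:top}, every bundle over $\Sigma$ extends over $X$, and its extensions relative to $\Sigma$ are classified by a difference class in $H^4(Y,B;\bZ)\cong\bZ$, which takes all values. The image of this class in $H^4(X;\bZ)$ is the difference of the second Chern classes, and the map $H^4(Y,B;\bZ)\to H^4(X;\bZ)$ is multiplication by $|\G|$.

It follows that an extension is determined by $k$, and that the possible values of $k$ form one residue class modulo $|\G|$. Proposition \ref{prop:index} identifies this class as \eqref{eq:B2}. Together with Proposition \ref{prop:sigma}, this proves all the assertions.
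\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:cyclic}]
Here $\G_F=C_F$ and $\chi(F)$ is even, so \eqref{eq:B1} is automatic. After inverting $L_j$ if necessary, we have $\ell_{F_j}\equiv\lambda_j/c_j$. The surface $F_j$ then contributes $\ell_{F_j}^2\alpha_j-2\ell_{F_j}m_j$ modulo $n$ to \eqref{eq:B2}. If $F_j$ is not split, neither this residue nor the bundle $L_j\oplus L_j^{-1}$ depends on $m_j$.

An isolated point with rotation numbers $(a,b)$ and weight $\lambda\not\equiv0$ contributes $\Delta_x-n/2$. Write $\lambda\equiv ra\equiv sb$ with $0<r,s<n$, and put
$$A_r(z)=\frac{(1+z)(1-z^r)}{1-z}=1+2z+\dots+2z^{r-1}+z^r.$$
Then $4\Delta_x=\sum_{z^n=1}A_r(z^a)A_s(z^{-b})-4rs$. The sum is $n$ times a weighted count of the integer pairs $(u,v)\in[0,r]\times[0,s]$ with $ua\equiv vb$. The only such pairs on the boundary are $(0,0)$ and $(r,s)$, of weight $1$, while interior pairs have weight $4$. Hence
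$$\Delta_x-n/2\equiv-rs\equiv-\lambda^2/(ab)\pmod n,$$
and the congruence follows.

Suppose that $n$ is an odd prime and the action is not free. If there is a fixed surface, take $\lambda_j=1$ and solve for $m_j$. Otherwise \eqref{eq:AH}, applied to $\bC(1)$, shows that there are at least two fixed points. A non-degenerate quadratic form of rank at least two over $\bZ/n$ takes every value. So every $k$ occurs, and $k$ determines the underlying bundle.
\end{proof}

\begin{example}[Involutions]
If $\G=\bZ/2$, no surface is split. A bundle is determined by $k$ and a sign on each fixed component. The only condition is
$$k\equiv\#\{\text{isolated points with sign }-1\}+\sum_{F\text{ with sign }-1}\big(\alpha_F+\chi(F)\big)\pmod2.$$
\end{example}

\begin{example}[A linear model on $\bC P^2$]
Let $A_5\subset SO(3)\subset U(3)$ act on $\bC P^2$. The singular set consists of one orbit of $15$ lines, with $d_F=2$ and $\alpha_F=1$, and two orbits of isolated points, with stabilizers $\bZ/3$ and $\bZ/5$. The stabilizer of a point on a line is generated by the involutions fixing the lines through it. So there are $2\cdot2\cdot3=12$ choices of $\rho$. They are realized by the bundles $\cO(r)\oplus\cO(-r)$, and correspond to the $12$ values of $r^2$ modulo $60$. By Theorem B, the action lifts to the $SU(2)$-bundle with $c_2=k$ if and only if $-k$ is a square modulo $60$. The lift is then unique up to isomorphism.

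As a check on \eqref{eq:B2}, take $r=15$. Then $\rho(g_F)=-1$, the representations at the isolated points are trivial, and all $\Delta_x$ vanish. The set $B_\rho$ is a sphere with two points identified. The formula gives $k\equiv-15-30\equiv-15^2\pmod{60}$.
\end{example}

\begin{remark}
The Euler characteristic in \eqref{eq:B1} is also needed. The action in Example \ref{ex:four} extends to the quaternion group of order $8$, with $d_F=4$ and $F/\G_F=\bR P^2$. The product bundle with the standard representation has $\ell_F=1$, $m_F=0$ and $\alpha_F=\pm1$, and all $w_{F,x}$ vanish.
\end{remark}

\section{The proof of Theorem C}\label{sec:C}

Put $G'=[G,G]$ and $T=G/G'$. Recall that $\pi_1(G')$ is the torsion subgroup of $\pi_1(G)$.

\begin{proof}[The proof of Theorem C]
Assume (1). The condition in (2) is clearly necessary. If it holds, then by using a basis for the characters of $T$ we obtain an equivariant $T$-bundle $\eta$ over $X$ realizing the image of $\rho$. Let $\xi$ be a $G$-bundle over $\Sigma$ realizing $\rho$, as in Lemma \ref{lem:skeleton}.

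Since $T$ is connected, there is an equivariant isomorphism $\xi/G'\cong\eta$ over the $1$-skeleton of $\Sigma$. The obstruction to extending it over a $2$-simplex $\sigma$ lies in $\pi_1(T)$. The centralizer of the cyclic group $\rho(\G_\sigma)$ contains a maximal torus of $G$, so its fundamental group maps onto $\pi_1(T)$. We can therefore reglue $\xi$ over each orbit of $2$-simplices to obtain $\xi/G'\cong\eta|_\Sigma$.

It remains to extend this lift of the structure group of $\eta$ over the free cells of $K$. The fibre $BG'$ of $BG\to BT$ is $3$-connected, so the obstructions vanish by \eqref{eq:top}. This proves (2).

Conversely, suppose that $\pi_1(G')$ has order $n>1$. Choose a non-trivial $a\in\pi_1(G')$, regarded as a central element of the universal cover of $G'$. It has an $n$-th root in a maximal torus. Let $g\in G'$ be the image of this root, so that $g^n=1$.

Let $\bZ/n=\la t\ra$ act on $S^4\subset\bC^2\oplus\bR$ by scalar multiplication on $\bC^2$. Prescribe $t\mapsto g$ at one pole and the trivial representation at the other. Every $\psi\circ\rho$ is trivial, and hence realized. A realization of $\rho$ would trivialize the flat $G$-bundle with holonomy $g$ over the equatorial lens space. But over the $2$-skeleton $S^1\cup_nD^2$ of the lens space, this bundle is classified by $\pm a\in\pi_1(G)/n\pi_1(G)$. This class is non-zero: if $a=nb$, then $b$ is torsion, and so $nb=0$. Hence (2) fails.
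\end{proof}

\end{document}
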